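\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\defn#1{\textbf{\textit{\boldmath #1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{\mathcal{C}}

\title{The Exact Leading Constant of God's Number\\ for Large Rubik's Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that God's number for the $n\times n\times n$ Rubik's Cube is
$(C+o(1))\,n^2/\lg n$, where $C=\frac14\lg\frac{24!}{(4!)^6}\approx 12.88$.
The counting lower bound is therefore asymptotically tight. Mrzyglocki, Rokicki,
Perroni-Scharf, and Demaine recently came within a factor of $2.37$ of it, and then
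announced a factor of $1.15$.
The constant is the same whether moves turn single slices or outer blocks, and whether
a half turn costs one move or two. It drops to exactly $C/2$ when any block of
adjacent slices may be turned in one move.
Our solutions are found by a deterministic algorithm in linear time, and the proofs
need no computer search.
We also determine the leading constants for the supercube and for the
$n\times n\times 1$ cube.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many moves does the hardest position of a Rubik's Cube need?
This quantity, known as God's number, is $20$ for the ordinary cube in the half-turn
metric~\cite{RKDD}. For the $n\times n\times n$ cube, finding a shortest solution
of a given position is NP-hard~\cite{DER}, but the growth of God's number is known:
Demaine, Demaine, Eisenstat, Lubiw, and Winslow~\cite{DDELW} proved that it is
$\Theta(n^2/\lg n)$.

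Their lower bound compares the number of configurations with the number of short move
sequences, and gives a leading constant of about $12.88$.
Mrzyglocki, Rokicki, Perroni-Scharf, and Demaine~\cite{MRPD} asked for the true
leading constant. They proved that it is at most $30.5$, within a factor of $2.37$ of the
lower bound, and a revision of their paper~\cite{MRPD2} announces a factor of $1.15$.
To remove the gap entirely, an algorithm must extract nearly the full $\lg n$ bits of
progress from an average move.

\subsection{Our Results}

We give such an algorithm. It applies to the slice turn metric used
in~\cite{DDELW,MRPD} and to five other metrics, defined in Section~\ref{sec:defs}.
It also applies to the \defn{supercube}, in which all stickers are distinguishable.

\begin{theorem}
\label{thm:main}
Let $M=24!/(4!)^6$ for the $n\times n\times n$ Rubik's Cube and $M=24!/2$ for the
supercube. Let $C=\frac14\lg M$ in the slice and outer block turn metrics, and
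$C=\frac18\lg M$ in the block turn metric. The following hold for even and odd~$n$,
in both the half-turn and the quarter-turn version of each metric.
\begin{enumerate}
\item[(a)] A deterministic algorithm solves every reachable configuration in at most
\[
  C\,\frac{n^2}{\lg n}+O\!\left(\frac{n^2\lg\lg n}{\lg^2 n}\right)
\]
moves. It takes $O(n^2)$ time and $O(n\lg n)$ words of space beyond the cube state.
\item[(b)] All but a $2^{-n}$ fraction of the reachable configurations need at least
$C\,n^2/\lg n-O(n^2/\lg^2 n)$ moves.
\end{enumerate}
\end{theorem}

Part~(b) is the familiar counting argument; our contribution is part~(a).
Together they show that, on almost every configuration, the algorithm is within a
factor of $1+O(\lg\lg n/\lg n)$ of a shortest solution.
The method also settles the flat puzzle. Table~\ref{tab:results} collects the constants.

\begin{theorem}
\label{thm:flat}
God's number for the $n\times n\times 1$ Rubik's Cube, where a move flips one row or
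one column, is $\frac14(\lg 6)\,n^2/\lg n+O(n^2\lg\lg n/\lg^2 n)$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Puzzle} & \textbf{Metric} & \textbf{Exact leading constant}\\
\midrule
$n\times n\times n$ cube & slice, outer block & $\frac14\lg(24!/(4!)^6)\approx 12.88$\\[2pt]
$n\times n\times n$ cube & block & $\frac18\lg(24!/(4!)^6)\approx 6.44$\\[2pt]
supercube & slice, outer block & $\frac14\lg(24!/2)\approx 19.51$\\[2pt]
supercube & block & $\frac18\lg(24!/2)\approx 9.75$\\[2pt]
$n\times n\times 1$ cube & slice & $\frac14\lg 6\approx 0.646$\\
\bottomrule
\end{tabular}
\caption{The limit of God's number divided by $n^2/\lg n$.}
\label{tab:results}
\end{table}

The algorithm of~\cite{MRPD} runs through a fixed list of $L$ commutators, each of
which an orbit of cubies either takes or skips. Its leading constant is $L/2$, with $L=61$.
This exceeds the lower bound for two reasons: a commutator turns each slice twice,
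and $61$ is more than the $\lg M\approx 51.53$ bits that describe an orbit.
We avoid the first loss by turning each slice once per stage, always in the same
direction, so that its unwanted effects vanish every fourth stage.
We avoid the second by letting a bundle of $\Theta(\lg n)$ orbits share a single
binary choice per stage. For such a bundle, almost every stage can be made to nearly double
the number of solvable states.
For block turns we add a third idea: the two ends of a block work on two different
parts of the cube.

Our results are asymptotic. The hidden constants are enormous, and we do not claim to
compete with the implementation of~\cite{MRPD} at practical sizes.

\subsection{Prior Work}

We take from~\cite{DDELW} the division of the orbits into strips, in which columns
with equal labels are handled together; in circuit complexity this device goes back to
Lupanov~\cite{Lupanov}. We take from~\cite{MRPD} the notion of a universal sequence of
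stages and the use of labels with $\lg n-O(\lg\lg n)$ bits. That paper also gives the
upper-bound constant $1.5$ for the $n\times n\times 1$ cube.
The factor $1.15+o(1)$ is the best earlier bound that we know of. It appears in the title of
the revision~\cite{MRPD2}, whose text was not available to us, so our comparisons of
method refer to~\cite{MRPD}. Any factor below $2$ requires avoiding the double cost of
commutators, and we claim no priority for that step.
Other counting bounds for large cubes were given by Hoey~\cite{Hoey} and
Salkinder~\cite{Salkinder}.

Our construction of universal sequences adapts a classical argument.
Erd\H{o}s and R\'enyi~\cite{ER} showed that the subset sums of $\lg Q+O(\lg\lg Q)$
random elements are likely to cover an abelian group of order~$Q$, and Babai and
Erd\H{o}s~\cite{BE} obtained a covering by subproducts of a sequence of this length in
every finite group. Those results may use arbitrary group elements, while ours must come
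from single moves. We make up for this restriction with the expansion of small sets in
product spaces, due to Ahlswede and G\'acs~\cite{AG}.
An analogous leading constant, for row reduction of matrices over a finite field, was
determined by Andr\'en, Hellstr\"om, and Markstr\"om~\cite{AHM} and
Christofides~\cite{Christofides}. In that problem it was the lower bound that had to be raised.

\section{Common Definitions}
\label{sec:defs}

A \defn{block} is a set of consecutive parallel slices, and an \defn{outer block} is a
block that includes one of the two outermost slices. In the \defn{slice},
\defn{outer block}, and \defn{block turn metrics}, a move turns one slice, one outer
block, or one block, respectively. The \defn{half-turn} version of a metric allows any
multiple of $90^\circ$, and the \defn{quarter-turn} version allows only $\pm90^\circ$.
It suffices to prove upper bounds for quarter turns. Moreover, a block turn is a product
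of at most two outer block turns, so the outer block case of Theorem~\ref{thm:main}(a)
follows from the block case. We fix one orientation of the solved cube;
accepting all orientations would affect only the error terms.

Center the cube at the origin, with cubies of side~$1$. Put
\[
  m=\lfloor n/2\rfloor-1,\qquad \rho_i=\frac{n-1}{2}-i \quad(0\le i\le m).
\]
For $i\in[m]=\{1,\dots,m\}$, the six slices at coordinate $\pm\rho_i$ have
\defn{level}~$i$. The remaining slices are the \defn{core} slices: the six faces and,
for odd~$n$, the three middle slices. The levels of a cubie are the levels of the slices
containing it. A cubie has at most two levels, and they never change, because moves only
permute its coordinates and change their signs. Hence, to find the effect of a sequence of
slice turns on a cubie, we may delete all turns at levels that the cubie does not have.

A sequence of quarter turns of core slices and level-$i$ slices is \defn{$i$-local}
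if its subsequence of core turns can be reduced to nothing by canceling adjacent inverse
turns. Concatenations and inverses of $i$-local sequences are $i$-local.
By the deletion rule, an $i$-local sequence fixes the position and orientation of
every cubie that does not have level~$i$.

Move sequences and permutations are composed from left to right.
We write $\lg$ for $\log_2$, put $\varepsilon_n=\lg\lg n/\lg n$, and assume that $n$ is large.

\section{Universal Sequences for Bundles of Orbits}
\label{sec:universal}

Both puzzles use the same combinatorial tool, which we state abstractly.
Let a finite group $G$ act on a finite set $Z$ of \defn{states}, with a solved
state~$z_0$. Let $\Gamma$ be a normal subgroup of~$G$, and let $Y=z_0\Gamma$ have at
least two elements. By normality, each translate $Yg$ is an orbit of~$\Gamma$.
Suppose that we are given a set $D\subseteq\Gamma$ and a map $c\colon D\to G$ such that
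\begin{enumerate}
\item[(U1)] $D=D^{-1}$, and every element of $\Gamma$ is a product of an even number
of elements of~$D$;
\item[(U2)] $c(d)\,c(d')\in\Gamma$ for all $d,d'\in D$.
\end{enumerate}
Constants in this section depend only on these data.

A \defn{bundle} of size $b$ has a state in $Z^b$, on which $G^b$ acts coordinatewise.
A \defn{stage} is an element $d_\ell\in D^b$, and we write $c_\ell\in G^b$ for its
coordinatewise image under~$c$. A sequence $d_1,\dots,d_k$ of stages is \defn{universal}
if, for each \defn{parity} $\pi\in\{0,1\}$ and each $x\in Y^b$, there are bits
$s_1,\dots,s_k$ with
\begin{equation}
\label{eq:universal}
  x\,(c_1^{\pi}d_1^{s_1})(c_2^{\pi}d_2^{s_2})\cdots(c_k^{\pi}d_k^{s_k})=(z_0,\dots,z_0).
\end{equation}
Slice turns will need only $\pi=1$, while block turns will need both parities.
Each choice of bits solves just one state, so $k\ge b\lg|Y|$.
We show that this bound can almost be attained.
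The first lemma is an instance of the hypercontraction studied in~\cite{AG}; we include a proof.

\begin{lemma}[Expansion in product spaces]
\label{lem:expansion}
There is a constant $\eta>0$ with the following property. Let $P=Y_1\times\dots\times Y_b$
be a product of translates of~$Y$, and let $\mu$ be the uniform probability measure on~$P$.
For every $B\subseteq P$ and a uniformly random $d\in D^b$,
\[
  \E\,\mu(B\cap Bd)\le\mu(B)^{1+\eta}.
\]
\end{lemma}

\begin{proof}
First consider a single translate of $Y$, with the uniform probability measure, and the
operator $K\psi(x)=\E_{d\in D}\,\psi(xd)$. By~(U1), $K$ is symmetric and the Markov chain
$K^2$ is irreducible. An eigenfunction of $K$ with eigenvalue $\pm1$ is fixed by $K^2$
and is therefore constant. So $K$ has norm at most some $\theta<1$ on functions of
mean zero. One $\theta$ serves for all of the finitely many translates.
Choose $p\in(1,2)$ so close to $2$ that $\frac12p(p-1)|Y|^{p-2}\ge\theta$.
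Taylor's theorem then gives
\[
  t^p\ge 1+p(t-1)+\theta(t-1)^2\qquad(0\le t\le|Y|).
\]
A function $\varphi\ge0$ of mean $1$ is at most $|Y|$, so
$\E\varphi^p\ge1+\theta\Var\varphi$. As $2/p>1$, also
$\|\varphi\|_p^2\ge1+\theta\Var\varphi$.
For two such functions, the Cauchy--Schwarz inequality yields
\[
  \E[\varphi\,K\psi]\le1+\theta\sqrt{\Var\varphi\,\Var\psi}
  \le\sqrt{(1+\theta\Var\varphi)(1+\theta\Var\psi)}\le\|\varphi\|_p\|\psi\|_p .
\]
By scaling, $\E[\varphi\,K\psi]\le\|\varphi\|_p\|\psi\|_p$ for all $\varphi,\psi\ge0$.

We now prove by induction on $b$ that, for $A,B\subseteq P$ and independent uniform
$x\in P$ and $d\in D^b$,
\[
  \Pr[x\in A,\ xd\in B]\le\mu(A)^{1/p}\mu(B)^{1/p}.
\]
The case $b=0$ is trivial. For $y\in Y_b$, let $\varphi(y)^p$ and $\psi(y)^p$ be the
densities of the sections of $A$ and $B$ with last coordinate~$y$.
Condition on the last coordinates of $x$ and $d$ and apply the induction hypothesis.
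The probability is then at most
$\E[\varphi\,K\psi]\le\|\varphi\|_p\|\psi\|_p=\mu(A)^{1/p}\mu(B)^{1/p}$.
The lemma follows with $A=B$ and $\eta=2/p-1$.
\end{proof}

\begin{lemma}[Short universal sequences]
\label{lem:universal}
For every $b\ge1$ there is a universal sequence whose length $k$ is divisible by $4$
and satisfies $k\le b\lg|Y|+O(\lg(2b))$. The sequence, and a table of solving bits for
all $\pi$ and~$x$, can be computed in $2^{O(b)}$ time.
\end{lemma}

\begin{proof}
We choose the stages from last to first. Let $B_\ell^\pi\subseteq Z^b$ be the set of
states that the last $\ell$ stages can solve with parity~$\pi$, so $B_0^\pi$ contains only the
solved state. Prepending a stage $d$ gives
\[
  B_{\ell+1}^\pi=(B_\ell^\pi\cup B_\ell^\pi d^{-1})\,c(d)^{-\pi}.
\]
Thus $B_\ell^\pi\subseteq P_\ell^\pi$, where $P_0^\pi=Y^b$ and
$P_{\ell+1}^\pi=P_\ell^\pi\,c(d)^{-\pi}$. Each $P_\ell^\pi$ is a product of translates
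of $Y$ and has size $Q=|Y|^b$. By~(U2), it equals $Y^b$ when $\ell$ is even.
Writing $U_\ell^\pi=P_\ell^\pi\setminus B_\ell^\pi$, we have
\begin{equation}
\label{eq:growth}
  |B_{\ell+1}^\pi|=2|B_\ell^\pi|-|B_\ell^\pi\cap B_\ell^\pi d|,
  \qquad
  |U_{\ell+1}^\pi|=|U_\ell^\pi\cap U_\ell^\pi d|.
\end{equation}
In particular, $|U_\ell^\pi|$ never increases, whichever stage is chosen.

\emph{Doubling phase.} Fix $\delta\in(0,1)$ with $\delta^\eta/(1-2^{-\eta})\le\frac12$.
Put $\mu_\ell=2^\ell/Q$, and let $\ell_0\le\lg Q+1$ be the least $\ell\ge0$ with
$\mu_\ell>\delta$. Both sets $B_\ell^\pi$ have density at most $\mu_\ell$, so by
Lemma~\ref{lem:expansion} some $d$ satisfies
\[
  \sum_{\pi\in\{0,1\}}\frac{|B_\ell^\pi\cap B_\ell^\pi d|}{|B_\ell^\pi|}\le2\mu_\ell^\eta .
\]
For $\ell<\ell_0$ we choose such a~$d$. Then
$|B_{\ell+1}^\pi|\ge2(1-\mu_\ell^\eta)|B_\ell^\pi|$ for both parities, and so
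\[
  |B_{\ell_0}^\pi|\ge2^{\ell_0}\Bigl(1-\sum_{\ell<\ell_0}\mu_\ell^\eta\Bigr)
  \ge2^{\ell_0-1}>\frac{\delta Q}{2}.
\]

\emph{Finishing phase.} Next choose each stage to minimize $|U_{\ell+1}^0|$.
By~\eqref{eq:growth} and Lemma~\ref{lem:expansion}, after $r$ such stages the density of
$U^0$ is at most $(1-\delta/2)^{(1+\eta)^r}$. This is less than $1/Q$ for some
$r=O(\lg(2b))$, at which point $U^0$ is empty. Empty $U^1$ in the same way, and then
prepend at most three arbitrary stages to make the length $k$ divisible by~$4$.
Now $B_k^\pi=P_k^\pi=Y^b$ for both parities.

Each of the $O(b)$ stages is found by trying all $|D|^b$ candidates on sets of size at
most~$Q$. The table is found by running all $2^k$ bit strings backward from the solved
state, once for each parity.
\end{proof}

A \defn{strip} will consist of $q$ bundles of $b$ rows each, and so has width $w=bq$.
Unless stated otherwise, we take
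\[
  b=\lfloor\gamma\lg n\rfloor,\qquad q=\lfloor\lg n-4\lg\lg n\rfloor,
\]
where $\gamma>0$ is a small constant fixed in Section~\ref{sec:time}.
With $k$ from Lemma~\ref{lem:universal}, we obtain
\begin{equation}
\label{eq:params}
  k=\Theta(\lg n),\qquad w=\Theta(\lg^2n),\qquad w2^q=O\!\left(\frac{n}{\lg^2n}\right),\qquad
  \frac kw=\bigl(1+O(\varepsilon_n)\bigr)\frac{\lg|Y|}{\lg n}.
\end{equation}

\section{The Leading Constant for \texorpdfstring{$n\times n\times 1$}{n x n x 1} Rubik's Cubes}
\label{sec:flat}

The flat puzzle shows the method with very little geometry.
For $(i,j)\in[m]^2$, the two rows at coordinates $\pm\rho_i$ meet the two columns at
coordinates $\pm\rho_j$ in an orbit of four cubies. Number its positions $1,2,3,4$ in
reading order. The two row moves act as $(1\,2)$ and $(3\,4)$, and the move $V_j$ of the
left column acts as $(1\,3)$. Whenever one of these cubies moves, it flips over and
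passes between the diagonals $\{1,4\}$ and $\{2,3\}$. The visible colors therefore
determine, and are determined by, the two positions of the cubies that belong on $\{1,4\}$.

Accordingly, let $Z=Y$ be the six $2$-subsets of positions, let $G=S_4$ and $\Gamma=A_4$,
and let $D$ be the eight $3$-cycles. Condition~(U1) holds because $d=d^{-1}d^{-1}$.
By conjugating $V_j$ with at most two row moves, we can make it act as any member of
\[
  \cC=\{(1\,3),\,(1\,4),\,(2\,3),\,(2\,4)\}.
\]
Any three positions support two members of $\cC$, whose products in the two orders are
the two $3$-cycles on those positions. So for each $d\in D$ we can choose $c(d)$ such
that both $c(d)$ and $c(d)d$ lie in~$\cC$. Condition~(U2) is then clear.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The cubies on the border and in a middle row or column can be solved first, in $O(n)$
moves~\cite[Lemma~3 of the arXiv version]{DDELW}. Divide the row indices $[m]$ into
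strips, padding the last strip with imaginary solved rows, and consider one strip.
For each column index $j$ and each of the $q$ bundles, look up bits that
solve its $b$ orbits as in~\eqref{eq:universal}, with $\pi=1$.
In stage~$\ell$, the $\ell$th bits of the $q$ bundles form the \defn{label}
$s\in\{0,1\}^q$ of column~$j$.

For each label $s$, choose a sequence $W$ of at most $2w$ row moves in the strip such that
$WV_jW^{-1}$ acts on bundle $h$ of column $j$ as $c_\ell d_\ell^{s_h}$, for all
$h\in[q]$. This choice does not depend on~$j$. Perform $W$, then $V_j$ for every column $j$
with label~$s$, and then $W^{-1}$. After all $k$ stages, the strip is solved.
A cubie outside the strip sees at most one kind of move, some $V_j$, and sees it
an even number $k$ of times. A cubie of the strip in a border or middle column sees only
row moves, which cancel. Thus nothing else changes.

By~\eqref{eq:params}, all strips together cost at most
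\[
  \Bigl\lceil\frac mw\Bigr\rceil\,k\,(m+4w2^q)
  =\bigl(1+O(\varepsilon_n)\bigr)\frac{\lg6}{4}\cdot\frac{n^2}{\lg n}
\]
moves. The procedure solves any assignment of states to the $m^2$ orbits, so at least
$6^{m^2}$ configurations are reachable. As there are $2n$ moves, some configuration needs
at least $(m^2\lg6-1)/\lg(2n)$ of them.
\end{proof}

\section{The \texorpdfstring{$n\times n\times n$}{n x n x n} Algorithm and Its Analysis}
\label{sec:cube}

Call a cubie \defn{oblique} if it has two different levels. All but $O(n)$ cubies are
oblique. The algorithm solves the others first (Section~\ref{sec:rest}), and we concentrate on
solving the oblique cubies without changing anything else.

\subsection{Cells and their moves}
\label{sec:cells}

For $i<j$, the $48$ cubies with levels $i$ and $j$ form the \defn{cell} $(i,j)$, in
\defn{row}~$i$ and \defn{column}~$j$. A cell consists of two mirror-image orbits.
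The same slices move both, so we solve them together.

Let $\Omega$ be the set of the $24$ ordered pairs $(u,v)$ of perpendicular signed
coordinate unit vectors. The positions in cell $(i,j)$ are
\[
  \rho_0\,u+\rho_i\,v\pm\rho_j\,(u\times v),\qquad(u,v)\in\Omega .
\]
Rotations preserve cross products, and hence preserve the sign. We thus identify a cell with two
copies of $\Omega$, one for each sign, on which moves act through
$G=S_\Omega\times S_\Omega$. The coordinates give the following actions of quarter turns,
which do not depend on $i$ and~$j$.
\begin{itemize}
\item The face in direction $u$ acts as $(f_u,f_u)$, where $f_u$ is a $4$-cycle on the
pairs with first entry~$u$.
\item The level-$i$ slice in direction $v$ acts as $(g_v,g_v)$, where $g_v$ is a
$4$-cycle on the pairs with second entry~$v$.
\item Fix a coordinate unit vector $\hat x$. Let $R_j$ turn the level-$j$ slice in
direction $\hat x$, in the same sense for all~$j$. It acts as $(\alpha,\beta)$, where
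$\alpha$ is a $4$-cycle on the pairs with $u\times v=\hat x$, and $\beta$ is a
$4$-cycle on the pairs with $u\times v=-\hat x$.
\end{itemize}
Let $\cC\subseteq G$ be the set of all pairs of $4$-cycles with disjoint supports
in~$\Omega$. It is closed under inversion, and its members are exactly the pairs
$(\sigma\alpha\sigma^{-1},\sigma\beta\sigma^{-1})$ with $\sigma\in S_\Omega$.

To apply Section~\ref{sec:universal}, let $z_0$ be the solved state of a cell, and put
$Z=z_0G$ and $\Gamma=A_\Omega\times A_\Omega$. Call the states in $Y=z_0\Gamma$
\defn{even}. On the ordinary cube every state is even, because two cubies of the same color
can be exchanged invisibly. For both the cube and the supercube,
\[
  |Y|=M^2 .
\]
Let $D$ be the set of squares of members of~$\cC$, and let $c(d)\in\cC$ be any square root of~$d$.
Then $D$ consists of all pairs of double transpositions with disjoint supports,
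so $D=D^{-1}\subseteq\Gamma$. For any nine points $1,\dots,9$ of $\Omega$,
\[
  \bigl((1\,2)(4\,5),\,(6\,7)(8\,9)\bigr)\cdot\bigl((1\,3)(4\,5),\,(6\,7)(8\,9)\bigr)
  =\bigl((1\,2\,3),\,\mathrm{id}\bigr).
\]
By symmetry, every $3$-cycle in either factor is a product of two elements of $D$.
This proves~(U1), and~(U2) holds because $4$-cycles are odd.
Since $d_\ell=c_\ell^2$, Lemma~\ref{lem:universal} provides $c_1,\dots,c_k\in\cC^b$
such that, for every $x\in Y^b$ and $\pi\in\{0,1\}$,
\begin{equation}
\label{eq:exponents}
  x\,c_1^{e_1}\cdots c_k^{e_k}\text{ is solved for some }
  e_1,\dots,e_k\in\mathbb Z_4\text{ that all have parity }\pi .
\end{equation}

\subsection{Setup moves}

Next we show that $R_j$ can be made to act as any member of $\cC$, chosen separately in each row.

\begin{lemma}[Row setups]
\label{lem:setup}
For every level $i$ and every $\sigma\in S_\Omega$, there is an $i$-local sequence
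$W_i(\sigma)$ of length $O(1)$ that acts as $(\sigma,\sigma)$ on every cell in row~$i$.
\end{lemma}

\begin{proof}
The permutations $\sigma$ realized by $i$-local sequences of face turns and level-$i$
turns form a group, independent of $i$ and~$n$. It contains each $g_v$ and each commutator
$f_u^{-1}g_v^{-1}f_ug_v$. For $\omega=(u,v)\in\Omega$, the supports of $f_u$ and $g_v$
meet only in~$\omega$, so this commutator is a $3$-cycle on
$\{\omega,\omega f_u,\omega g_v\}$. These triples connect all pairs with the same first
entry and all pairs with the same second entry. Any two directions have a common
perpendicular, so the triples connect all of~$\Omega$. It is standard that $3$-cycles
whose supports form a connected hypergraph generate the alternating group. Because $g_v$ is
odd, our group is $S_\Omega$. Fixing one sequence for each $\sigma$ bounds the length.
\end{proof}

Let $I,J\subseteq[m]$ with $\max I<\min J$. For $a=(a_i)_{i\in I}\in\cC^I$, fix $\sigma_i$ with
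$a_i=(\sigma_i\alpha\sigma_i^{-1},\sigma_i\beta\sigma_i^{-1})$, and let $W(a)$ be the
concatenation of the $W_i(\sigma_i)$ in increasing order of~$i$. For $S\subseteq J$, put
\[
  R_S=\prod_{j\in S}R_j,\qquad T(a,S)=W(a)\,R_S\,W(a)^{-1}.
\]
Unlike a commutator, $T(a,S)$ does not undo its column turns. The next lemma shows that
this is harmless.

\begin{lemma}[Locality without commutators]
\label{lem:locality}
Let $a^1,\dots,a^L\in\cC^I$ and $S_1,\dots,S_L\subseteq J$. Suppose that, for each
$j\in J$, the number of indices $t$ with $j\in S_t$ is divisible by~$4$. Then
$T(a^1,S_1)\cdots T(a^L,S_L)$ acts on each cell $(i,j)\in I\times J$ as the ordered product
\[
  \prod_{t\,:\,j\in S_t}a_i^t\in\Gamma ,
\]
and fixes the position and orientation of every other cubie.
If $a^1,\dots,a^L$ consists of $\nu$ runs of equal values, the sequence can be performed
using $R_{S_1},\dots,R_{S_L}$ and $O(\nu|I|)$ further quarter turns of slices.
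\end{lemma}

\begin{proof}
For a cubie with no level in $J$, we may delete all the $R_j$, after which the setups cancel.
For a cubie with no level in $I$, we may delete all the setups, since they consist of $i$-local
sequences with $i\in I$. The remaining turns $R_j$ commute, and each occurs a multiple of four times.
Every other cubie lies in a cell $(i,j)\in I\times J$. On that cell $W(a)$ acts as
$(\sigma_i,\sigma_i)$, because the setups of the other rows fix it. So $T(a,S)$ acts
as $a_i$ if $j\in S$, and trivially otherwise. A product of an even number of members of
$\cC$ lies in~$\Gamma$. Finally, within a run, each $W(a)^{-1}$ cancels the $W(a)$ that follows it.
\end{proof}

\subsection{Solving one strip}

For a set $J$ of columns and $j\in J$, define $S(j)$ in one of three \defn{modes}:
\[
  \text{single: }\{j\},\qquad
  \text{suffix: }\{j'\in J:j'\ge j\},\qquad
  \text{prefix: }\{j'\in J:j'\le j\}.
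\]
Only the single mode is needed for the slice turn metric.

\begin{lemma}[Strip schedules]
\label{lem:schedule}
Let $b,q\ge1$ be arbitrary, and let $k$ be given by Lemma~\ref{lem:universal}.
Let $|I|=bq$ and $\max I<\min J$, and suppose that all cells in $I\times J$ are even.
In each mode there is a \defn{schedule}, a list of steps $(a^t,j_t)\in\cC^I\times J$
divided into $k$ consecutive stages, such that
\begin{enumerate}
\item[(i)] in each stage, every column of $J$ occurs exactly once as $j_t$, and the
vectors $a^t$ form at most $2^q$ runs;
\item[(ii)] the sequence $\prod_tT(a^t,S(j_t))$ solves all cells in $I\times J$ and
fixes every other cubie.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $I$ into $q$ bundles of size~$b$. In each stage $\ell$, we will give every column $j$ a
label $s\in\{1,3\}^q$. The stage consists of the steps
\[
  \bigl((c_\ell^{s_1},\dots,c_\ell^{s_q}),\ j\bigr),\qquad j\in J,
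\]
sorted by label. These vectors lie in $\cC^I$ because $c_\ell^3=c_\ell^{-1}$.
This gives~(i). A given column lies in equally many of the sets $S(j_t)$ in every stage,
and $k$ is divisible by~$4$, so Lemma~\ref{lem:locality} applies. It remains to choose the labels.

In the single mode, let $e_1(h,j),\dots,e_k(h,j)$ be odd exponents that solve bundle $h$
of column~$j$, as in~\eqref{eq:exponents}. In stage $\ell$, give column $j$ the label
with entries $s_h=e_\ell(h,j)$. The bundle then receives exactly its solving product.

In the suffix mode, list $J$ as $j(1)<j(2)<\cdots$. Let $e_1(h,r),\dots,e_k(h,r)$ solve bundle
$h$ of column $j(r)$ and have the parity of~$r$. Set $e_\ell(h,0)=0$.
In stage $\ell$, give column $j(r)$ the label with entries
\[
  s_h=e_\ell(h,r)-e_\ell(h,r-1)\in\{1,3\}\subseteq\mathbb Z_4 .
\]
Column $j(r)$ is turned by the steps of columns $j(1),\dots,j(r)$. On bundle $h$, these
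steps all act as powers of the same element $c_\ell$, so their order is irrelevant.
Their exponents telescope to $e_\ell(h,r)$, as required.
The prefix mode is the same with $J$ listed in decreasing order.
\end{proof}

Taking $b=q=1$ and $|J|=1$, we see in particular that any one even cell can be solved in
$O(1)$ quarter turns of slices, with no other effect.

\subsection{Upper bound for slice turns}

\begin{lemma}[Slice turn constant]
\label{lem:slice}
If all cells are even, they can be solved, without changing any other cubie, in at most
$(1+O(\varepsilon_n))\frac14(\lg M)\,n^2/\lg n$ quarter turns of slices.
\end{lemma}

\begin{proof}
Divide $[m]$ into consecutive strips of $w$ levels, the last possibly shorter.
For each strip $I$ but the last, apply the single mode of Lemma~\ref{lem:schedule} with
$J=\{j\in[m]:j>\max I\}$. This solves $w|J|$ cells in $k|J|+O(kw2^q)$ moves.
There remain $O(mw)$ cells whose two levels lie in the same strip, and we solve these
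one at a time. The total is at most
\[
  \frac kw\binom m2+O(mk2^q)+O(mw).
\]
By~\eqref{eq:params}, the last two terms are $O(n^2/\lg^3n)$. Since $|Y|=M^2$, the first is
\[
  \bigl(1+O(\varepsilon_n)\bigr)\frac{2\lg M}{\lg n}\cdot\frac{n^2}{8}. \qedhere
\]
\end{proof}

\subsection{Upper bound for block turns}

When $S$ is an interval of levels, $R_S$ is a single block turn. To halve the move count,
we let its two endpoints follow two unrelated schedules.

\begin{lemma}[Two strips at once]
\label{lem:two}
Let $J$ and $\bar J$ be intervals of $\lambda$ levels each, with $\min\bar J=\max J+1$.
Let $I$ and $\bar I$ be disjoint strips of $w$ levels, all less than $\min J$, and suppose that all
cells are even. Then $k\lambda+O(kw2^q)$ quarter turns of blocks suffice to solve
$I\times J$ and $\bar I\times\bar J$. The only other cubies affected are those in
$I\times\bar J$ and $\bar I\times J$, and all cells remain even.
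\end{lemma}

\begin{proof}
Take a suffix schedule $(a^t,j_t)$ for $I\times J$ and a prefix schedule
$(\bar a^t,\bar\jmath_t)$ for $\bar I\times\bar J$. Both have $k\lambda$ steps.
Apply Lemma~\ref{lem:locality} to the rows $I\cup\bar I$ and the columns $J\cup\bar J$,
with the vectors $(a^t,\bar a^t)$ and the intervals $S_t=\{j_t,\dots,\bar\jmath_t\}$.
The set $S_t\cap J$ is the suffix required by the first schedule, and $S_t\cap\bar J$ is
the prefix required by the second. So the divisibility hypothesis holds, and the cells of $I\times J$ and
$\bar I\times\bar J$ receive the same products as under their own schedules.
The combined vectors form at most $2k2^q$ runs.
\end{proof}

Each application scrambles two rectangles of cells while solving two others. We therefore
let half of the strips sweep forward through the columns and half sweep backward,
so that each strip scrambles only cells that it has yet to solve.

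\begin{lemma}[Block turn constant]
\label{lem:block}
If all cells are even, they can be solved, without changing any other cubie, in at most
$(1+O(\varepsilon_n))\frac18(\lg M)\,n^2/\lg n$ quarter turns of blocks.
\end{lemma}

\begin{proof}
Use the strips of Lemma~\ref{lem:slice}, and put
\[
  H=\Bigl\lceil\frac{m}{w\lg n}\Bigr\rceil,\qquad
  \lambda=2Hw=\Theta\Bigl(\frac n{\lg n}\Bigr),\qquad
  z=\Bigl\lfloor\frac m\lambda\Bigr\rfloor=\Theta(\lg n).
\]
Divide $[m]$ into consecutive intervals $J_1,\dots,J_z$ of length $\lambda$, followed by a shorter
remainder. For each $p\in[z]$ we treat the rows in $J_p$ as follows. Name its $2H$ strips
$I_1,\dots,I_H$ and $\bar I_1,\dots,\bar I_H$. Go through the pairs $(x,y)\in[H]^2$ in
lexicographic order. Whenever $r=p+y-x$ satisfies $p<r<z$, apply Lemma~\ref{lem:two} to
the current configuration to solve
\[
  I_x\times J_r\quad\text{and}\quad\bar I_y\times J_{r+1}.
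\]
Later calls involving $I_x$ have a larger $r$, so they do not affect $I_x\times J_r$.
Later calls involving $\bar I_y$ have a smaller $r$, so they do not affect
$\bar I_y\times J_{r+1}$. Hence each call solves $2w\lambda$ cells that no later call
touches, and there are at most $\binom m2/(2w\lambda)$ calls.
As $w2^q/\lambda=O(1/\lg n)$, their total cost is at most
\[
  \Bigl(1+O\Bigl(\frac1{\lg n}\Bigr)\Bigr)\frac{k}{2w}\binom m2
  =\bigl(1+O(\varepsilon_n)\bigr)\frac{\lg M}{8}\cdot\frac{n^2}{\lg n}.
\]

It remains to bound what the calls miss. If $x\le H-z$, then $I_x$ takes part in a
call for every $r$ with $p<r<z$. The same holds for $\bar I_y$ if $y>z$.
For such a strip, the missed columns lie in $J_p$, in the remainder, or in one further
interval, namely $J_z$ for $I_x$ and $J_{p+1}$ for $\bar I_y$.
A strip in the remainder has fewer than $\lambda$ columns after it.
So, apart from at most $2z^2$ exceptional strips, each strip misses at most $3\lambda$ columns.
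Finish as in Lemma~\ref{lem:slice}, with $J$ restricted to the missed columns after each
strip. This costs
\[
  O\Bigl(k\Bigl(\frac{m\lambda}{w}+z^2m\Bigr)+mk2^q+mw\Bigr)=O\Bigl(\frac{n^2}{\lg^2n}\Bigr)
\]
quarter turns of slices, each of which is also a block turn.
\end{proof}

\subsection{Lower bound constant}

We recall the counting argument of~\cite{DDELW,MRPD} in a form that covers all six metrics.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assign arbitrary even states to the $\binom m2$ cells and leave all other cubies solved.
The result can be solved by Lemma~\ref{lem:slice}, so at least $M^{m(m-1)}$
configurations are reachable. If the metric has $\Delta$ moves, then at most $2\Delta^L$
configurations can be solved in $L$ moves or fewer. This is at most a $2^{-n}$ fraction of
the reachable configurations when
\[
  L\le\frac{m(m-1)\lg M-n-1}{\lg\Delta}.
\]
We have $\Delta\le18n$ for slices and outer blocks, and $\Delta\le9n^2$ for blocks.
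Since $m(m-1)=n^2/4-O(n)$, the claim follows.
\end{proof}

\subsection{Solving the remaining pieces}
\label{sec:rest}

It is well known that the non-oblique cubies cost only $O(n)$ moves~\cite{DDELW,MRPD}.
The following proof treats both parities of $n$ and both kinds of cube.

\begin{lemma}[Preprocessing]
\label{lem:rest}
From any reachable configuration, $O(n)$ quarter turns of slices suffice to solve all
non-oblique cubies. Afterward, all cells are even.
\end{lemma}

\begin{proof}
Consider the cubies that have no level other than~$i$, including those with no level at all.
Under core turns and level-$i$ turns, they form a copy of the $4\times4\times4$ cube
if $n$ is even, and of the $5\times5\times5$ cube if $n$ is odd. These $m$ copies cover the
non-oblique cubies. For each sticker permutation of the small cube that can be realized by core turns,
fix one such sequence. For each that can be realized by a local sequence, fix one local
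sequence. These finitely many representatives have length $O(1)$.

Let $X$ be any sequence of quarter turns of slices that solves the whole cube.
Let $X_0$ be its subsequence of core turns, and let $X_i$ be its subsequence of core
and level-$i$ turns. Then $X_0^{-1}X_i$ is $i$-local. Let $F_0$ be the core representative of
$X_0$, and let $F_i$ be the $i$-local representative of $X_0^{-1}X_i$.
On the $i$th copy, $F_0F_1\cdots F_m$ acts as $F_0F_i$, hence as $X_i$, and hence as~$X$.
So this sequence of $O(n)$ turns solves every copy.

Evenness needs proof only for the supercube. Suppose that the resulting configuration
arises from the solved one by a sequence with $N_0$ quarter turns of faces and $N_i$ quarter turns at
each level~$i$. The permutation of the eight corners has sign $(-1)^{N_0}$.
The permutation of the $24$ edge cubies of level $i$ has sign $(-1)^{N_i}$, because a
level-$i$ turn acts on them as one $4$-cycle and a face turn as two. Middle slices move none of
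these cubies and no oblique cubie. As the corners and edges are solved, $N_0$ and all $N_i$ are even.
The permutation of each orbit in cell $(i,j)$ therefore has sign $(-1)^{N_0+N_i+N_j}=1$.
\end{proof}

Lemma~\ref{lem:rest}, followed by Lemma~\ref{lem:slice} or Lemma~\ref{lem:block},
gives the move counts in Theorem~\ref{thm:main}(a).

\subsection{Running time and space}
\label{sec:time}

We use a RAM with $\Theta(\lg n)$-bit words, and output each move as it is found.
We precompute two tables. The first gives the exponents in~\eqref{eq:exponents} for each
state and parity. The second gives the product $c_1^{e_1}\cdots c_k^{e_k}$ for each
$e\in\mathbb Z_4^k$. Both take $2^{O(b)}$ time and space, and we fix $\gamma$ small enough
that this is $O(\sqrt n)$.

For Lemma~\ref{lem:rest} we need not know~$X$. We try each of the $O(1)$ candidates
for $F_0$, and for each level $i$ we search the $O(1)$ candidates for $F_i$. The lemma
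guarantees that some choice solves every copy. Applying $F_0$ to the stored state takes $O(n^2)$
time. Applying $F_i$ takes $O(n)$ time, because only cubies of level $i$ need to be tracked.

To build a schedule, we make $q$ lookups per column, each taking $O(b)$ time, and form the
$k$ labels of that column in $O(kq)=O(w)$ time. We then bucket sort each stage by label.
Including the output of the setup moves, this takes $O(w|J|+kw2^q)$ time. Summed over all
schedules, the first term is $O(n^2)$, and the second is $o(n^2)$, as computed in the move counts.

In Lemma~\ref{lem:two} we must also update the scrambled cells. In stage $\ell$, bundle $h$
of $I$ in a column $j\in\bar J$ receives a power of $c_\ell$. Its exponent is the sum of the
$h$th entries of the labels of $j_t$, over the steps $t$ of that stage with $\bar\jmath_t\ge j$.
Running sums give all these exponents in $O(kq\lambda)=O(w\lambda)$ time, and the second
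table then updates each bundle in $O(b)$ time. The rectangle $\bar I\times J$ is symmetric.

The total time is thus $O(n^2)$. A label fits in one word, so the one or two current
schedules occupy $O(km+2^q)=O(n\lg n)$ words. This completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusion and Future Work}

In each of the six metrics, God's number for the $n\times n\times n$ cube is asymptotic
to the logarithm of the number of configurations divided by the logarithm of the number
of moves, and solutions of this length can be found in linear time.
The second-order term remains open. Our bounds differ by
$O(n^2\lg\lg n/\lg^2n)$, and we do not know whether the factor $\lg\lg n$ can be removed.
It would also be interesting to find universal sequences for bundles that can be decoded
without large tables, as these might bring the method within reach of practical solvers.

\begin{thebibliography}{99}

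\bibitem{AG}
R.~Ahlswede and P.~G\'acs.
Spreading of sets in product spaces and hypercontraction of the Markov operator.
\emph{Annals of Probability}, 4(6):925--939, 1976.

\bibitem{AHM}
D.~Andr\'en, L.~Hellstr\"om, and K.~Markstr\"om.
On the complexity of matrix reduction over finite fields.
\emph{Advances in Applied Mathematics}, 39:428--452, 2007.

\bibitem{BE}
L.~Babai and P.~Erd\H{o}s.
Representation of group elements as short products.
\emph{Annals of Discrete Mathematics}, 12:27--30, 1982.

\bibitem{Christofides}
D.~Christofides.
The asymptotic complexity of matrix reduction over finite fields.
arXiv:1406.5826, 2014.

\bibitem{DDELW}
E.~D. Demaine, M.~L. Demaine, S.~Eisenstat, A.~Lubiw, and A.~Winslow.
Algorithms for solving Rubik's Cubes.
In \emph{Proceedings of ESA 2011}. arXiv:1106.5736.

\bibitem{DER}
E.~D. Demaine, S.~Eisenstat, and M.~Rudoy.
Solving the Rubik's Cube optimally is NP-complete.
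In \emph{Proceedings of STACS 2018}.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
Probabilistic methods in group theory.
\emph{Journal d'Analyse Math\'ematique}, 14:127--138, 1965.

\bibitem{Hoey}
D.~Hoey.
Lower bounds for the $3^N$ cubes.
Cube-Lovers mailing list, June 24, 1987.

\bibitem{Lupanov}
O.~B. Lupanov.
On rectifier and switching-and-rectifier schemes.
\emph{Doklady Akademii Nauk SSSR}, 111:1171--1174, 1956.

\bibitem{MRPD}
J.~Mrzyglocki, T.~Rokicki, M.~Perroni-Scharf, and E.~D. Demaine.
Solving large Rubik's Cubes within a factor of $2.37+o(1)$ of optimal.
arXiv:2611.11018, November 2026.

\bibitem{MRPD2}
Solving large Rubik's Cubes within a factor of $1.15+o(1)$ of optimal.
Retitled version of~\cite{MRPD}, arXiv:2611.11018, 2026.

\bibitem{RKDD}
T.~Rokicki, H.~Kociemba, M.~Davidson, and J.~Dethridge.
The diameter of the Rubik's Cube group is twenty.
\emph{SIAM Review}, 56(4):645--670, 2014.

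\bibitem{Salkinder}
D.~Salkinder.
$n\times n\times n$ Rubik's Cubes and God's Number.
arXiv:2112.08602, 2021.

\end{thebibliography}

\end{document}
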